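\documentclass[a4paper,UKenglish]{lipics-v2018}
\hideLIPIcs
\nolinenumbers
\usepackage{microtype}

\newcommand{\BigO}{\mathcal{O}}
\newcommand{\BigOT}{\tilde{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\etal}{\textit{et al}.}

\title{Weighted Networks for Approximate Bottleneck Matching in Fixed Dimension}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Weighted Networks for Approximate Bottleneck Matching}
\authorrunning{Claude}
\Copyright{Claude}
\subjclass{Theory of computation $\rightarrow$ Computational geometry}
\keywords{Bottleneck matching, network flows, graph compression}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ and $B$ be sets of $n$ points in $\reals^d$, with $d$ fixed. We compute an $\eps$-approximate bottleneck matching of $A$ and $B$ in $\BigOT(n/\eps^{\gamma})$ expected time\footnote{The notation $\BigOT$ hides factors polynomial in the logarithms of the input size and of $1/\eps$. All constants may depend on $d$ and $\gamma$.} for every fixed $\gamma>\frac{d(d-1)}{3d-2}$, and in particular for $\gamma=d/3$. In the plane we obtain $\gamma=9/20$. The algorithm of Lahn and Raghvendra takes $\eps^{-\BigO(d)}n^{1+\frac{d-1}{2d-1}}\,\mathrm{poly}\log n$ time. The recent near-linear maximum flow algorithm, combined with standard geometric tools, gives $\gamma=(d-1)/2$. Our exponent is smaller in every dimension $d\ge2$.

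The main tool is an acyclic weighted graph with $L$ inputs, $L$ outputs and only $\BigO(L\log^4L)$ edges, in which the distance from input $x$ to output $y$ is exactly $(x-y)^2$. It also gives exact algorithms for points of the integer grid of side $U$. A bottleneck matching takes $\BigOT(n+U^{d+2})$ expected time, and a matching with the least sum of squared lengths takes $\BigOT(n+U^d)$ expected time.
\end{abstract}

\section{Introduction}
Let $A,B\subset\reals^d$ with $|A|=|B|=n$, where $d\ge 2$ is a constant. A \emph{perfect matching} pairs each point of $A$ with a distinct point of $B$. A \emph{bottleneck matching} is a perfect matching whose longest edge is as short as possible, and we write $\beta^*$ for the Euclidean length of that edge. For $0<\eps\le1$, a perfect matching is \emph{$\eps$-approximate} if none of its edges is longer than $(1+\eps)\beta^*$. Testing a guess $\delta$ for $\beta^*$ is a maximum matching problem in the graph of all pairs at distance at most $\delta$. This graph may have $n^2$ edges. We show how to replace it by a small flow network.

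\subparagraph*{Maximum matching in graphs:} The algorithm of Hopcroft and Karp~\cite{hk} takes $\BigO(m\sqrt n)$ time on a bipartite graph with $m$ edges. Lahn and Raghvendra~\cite{lr} obtained $\BigOT(m(\sqrt w+\sqrt r+wr/n))$ time for graphs with $0/1$ edge weights. Here $w$ bounds the weight of a matching, and the components formed by the edges of weight $0$ have $\BigO(r)$ vertices and $\BigO(mr/n)$ edges. Later, Chen~\etal~\cite{chen} solved maximum flow and minimum-cost flow in $m^{1+o(1)}$ time, and Wice~\cite{wice} did so in $\BigOT(m)$ expected time. For explicitly given graphs, the randomized complexity is thus known up to logarithmic factors. In the geometric problem, the running time is now governed by the size of the network passed to the flow algorithm.

\subparagraph*{Matching in geometric settings:} Efrat, Itai and Katz~\cite{eik} found a planar bottleneck matching in $\BigOT(n^{3/2})$ time. Lahn and Raghvendra~\cite{lr} went below $n^{3/2}$ for the approximate problem. Their bounds are $\BigOT(n^{4/3}/\eps^4)$ in the plane and $\eps^{-\BigO(d)}n^{1+\frac{d-1}{2d-1}}\,\mathrm{poly}\log n$ in $\reals^d$. Cabello~\etal~\cite{cabello} ran a fast flow algorithm on a biclique cover, a compression used for matching by Feder and Motwani~\cite{fm}. This solves the exact planar problem in $\BigO(n^{4/3+\alpha})$ time for any $\alpha>0$.

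The same method applies to the approximate problem. Partition the directions into $\BigO(\eps^{-(d-1)/2})$ simplicial cones of angle $\BigO(\sqrt\eps)$, replace the distance by a linear function in each cone, and use range trees. With~\cite{wice}, this takes $\BigOT(n/\eps^{(d-1)/2})$ time, which is the best bound we know to follow directly from earlier work. The exponent $(d-1)/2$ is also the optimal one for the size of Euclidean Steiner spanners~\cite{bt,ls}.

Smaller exponents are known for the simpler task of finding a single approximately closest pair in $A\times B$. Arya and Chan~\cite{ac} obtained $d/3+\BigO(1)$. Chan~\cite{chan} and Arya, da Fonseca and Mount~\cite{afm} improved this to $d/4+\BigO(1)$. These algorithms discard dominated points or evaluate polynomials, so they do not directly give a network that represents all near pairs at once.

\subparagraph*{Our results:} We work on the real RAM with the floor function.

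\begin{theorem}\label{thm:main}
Fix $d\ge2$ and $\gamma>\frac{d(d-1)}{3d-2}$. An $\eps$-approximate bottleneck matching of two sets of $n$ points in $\reals^d$ can be computed in $\BigOT(n/\eps^\gamma)$ expected time. For $d=2$, the same holds with $\gamma=9/20$.
\end{theorem}

The exponents of $1/\eps$ compare as follows. For $d\ge3$, an arbitrarily small constant is to be added to the last row.
\begin{center}
\begin{tabular}{l|ccccc}
 & $d=2$ & $d=3$ & $d=4$ & $d=10$ & large $d$\\\hline
cones and~\cite{wice} & $1/2$ & $1$ & $3/2$ & $9/2$ & $(d-1)/2$\\
Theorem~\ref{thm:main} & $9/20$ & $6/7$ & $6/5$ & $45/14$ & less than $d/3$
\end{tabular}
\end{center}
Our construction also has consequences for exact matching.

\begin{theorem}\label{thm:grid}
Let $A$ and $B$ be multisets of $n$ points of $\{0,\dots,U-1\}^d$. A bottleneck matching can be computed in $\BigOT(n+U^{d+2})$ expected time. A perfect matching that minimizes the sum of squared edge lengths can be computed in $\BigOT(n+U^d)$ expected time.
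\end{theorem}

For $n=\Theta(U^d)$, these bounds are $\BigOT(n^{1+2/d})$ and $\BigOT(n)$. The network of Auricchio~\etal~\cite{abgv} for the second problem has $\Theta(U^{d+1})$ edges.

Ideally, approximate bottleneck matching would cost no more than an approximate closest pair. Theorem~\ref{thm:main} falls short of this goal. We do not reach the exponent $d/4+\BigO(1)$, and our dependence on $1/\eps$ in the plane is still polynomial.

\subparagraph*{Our approach:} We build a weighted graph in which the distance from $a$ to $b$ is never less than $\|a-b\|$, and is at most $(1+\eps)\delta$ when $\|a-b\|\le\delta$. A path from $a$ to $b$ passes through a sequence of grids that first become coarser and then finer. The first-order rounding errors along the path cancel, so the grids can be much coarser than $\eps\delta$. Each input point is joined only to the finest grid, and the rest of the graph is shared by all points.

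A hop between two grids is charged a quadratic function of its length, so it can be made one coordinate at a time. For a single coordinate, we replace the complete bipartite graph by a gadget of near-linear size. Its recursion follows the pattern of the fast Fourier transform~\cite{ct}, with a minimum in place of the sum. Finally, we remove the weights by making a copy of each vertex for each relevant value of the weight accumulated so far.

\section{Preliminaries}
A \emph{network} on $A$ and $B$ is a directed acyclic graph whose vertices include $A$ and $B$, such that no edge enters $A$ and no edge leaves $B$. The two sets need not have the same cardinality. The \emph{size} of a network is its number of vertices and edges. It is a \emph{$(\delta,\eps)$-network} if, for all $(a,b)\in A\times B$,
\begin{align}
\|a-b\|\le\delta\ &\Longrightarrow\ a \text{ reaches } b,\label{eq:complete}\\
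a\text{ reaches }b\ &\Longrightarrow\ \|a-b\|\le(1+\eps)\delta.\label{eq:sound}
\end{align}
When we take a union of networks, they share only points of $A\cup B$. Every path of the union then lies in one of them.

We use the following known results.
\begin{itemize}
\item In a graph of size $S$ with integral data of magnitude at most $W$, an integral maximum flow or minimum-cost flow can be found in $S\log^{\BigO(1)}(S+W)$ expected time~\cite{wice}. Using~\cite{chen} instead multiplies our running times by a subpolynomial factor.
\item Fix $\alpha>0$. For $N$ points in $\reals^d$ and $N\le s\le N^d$, semigroup range queries with balls can be answered in $\BigO(N^{1+\alpha}/s^{1/d})$ time after $\BigO(s^{1+\alpha})$ expected preprocessing time~\cite[Appendix]{aaeks}.
\item For $N$ points and $N$ congruent disks in the plane, the incidence graph has a biclique cover of total size $\BigO(N^{4/3}\log N)$, computable within the same time~\cite{ks}; see~\cite[Section~2]{cabello}.
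\end{itemize}

\begin{lemma}\label{lem:small}
For $N=|A|+|B|$ and fixed $\alpha>0$, a $(\delta,0)$-network can be built with size and expected time $\BigO(N^{\frac{2d}{d+1}+\alpha})$. For $d=2$, the bound is $\BigO(N^{4/3}\log N)$.
\end{lemma}
\begin{proof}
Build the range searching structure on $A$ with $s=N^{2d/(d+1)}$, and query it with the ball of radius $\delta$ around each $b\in B$. For each semigroup operation, create a vertex with edges from its two operands. Join the result of each query to its center $b$. In the plane, create one vertex per biclique instead.
\end{proof}

\begin{lemma}\label{lem:flow}
Given a network of size $S$, a maximum matching among the pairs $(a,b)$ for which $a$ reaches $b$ can be found in $\BigOT(S)$ expected time.
\end{lemma}
\begin{proof}
Join a source to $A$, and $B$ to a sink, by edges of capacity $1$. Give all other edges capacity $|A|$. Every matching gives a flow of the same value, and every integral flow decomposes into paths whose ends form a matching. To find these ends, process the vertices in topological order. At each vertex, concatenate the lists of points of $A$ that arrive there, and split the result according to the outgoing flow. With balanced trees, this costs $\BigO(\log S)$ per edge.
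\end{proof}

A \emph{weighted network} has non-negative integer edge weights $c(u,v)$, an integer \emph{budget} $R$, and for each vertex $v$ a non-empty interval of integers $I_v$, called its \emph{window}. We require $I_a=\{0\}$ for $a\in A$ and $I_b=\{R\}$ for $b\in B$. A path $v_0,\dots,v_m$ from $A$ to $B$ is \emph{feasible} if there are labels $\rho_i\in I_{v_i}$ with $\rho_{i+1}\ge\rho_i+c(v_i,v_{i+1})$ for all $i$. In particular, a feasible path has weight at most $R$.

\begin{lemma}\label{lem:unroll}
From a weighted network, one can build a network in which $a$ reaches $b$ if and only if there was a feasible path from $a$ to $b$. The size and the construction time are
\[\BigO\Big(\sum_v|I_v|+\sum_{(u,v)}\min(|I_u|,|I_v|)\Big).\]
\end{lemma}
\begin{proof}
Create vertices $(v,\rho)$ for $\rho\in I_v$, with an edge from $(v,\rho)$ to $(v,\rho+1)$ whenever both exist. For an edge $(u,v)$ of weight $c$, join $(u,\tau-c)$ to $(v,\tau)$ for each $\tau\in(I_u+c)\cap I_v$. If $I_u+c$ lies entirely below $I_v$, join $(u,\max I_u)$ to $(v,\min I_v)$ instead. Every path from $A$ to $B$ in the new graph projects to a feasible path.

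Conversely, let $\rho\in I_u$ and $\rho'\in I_v$ satisfy $\rho+c\le\rho'$. If $I_u+c$ meets $I_v$, then $\tau=\max(\rho+c,\min I_v)$ lies in both intervals and satisfies $\rho+c\le\tau\le\rho'$. Otherwise, $I_u+c$ lies below $I_v$. In both cases, $(u,\rho)$ reaches $(v,\rho')$.
\end{proof}

\section{Our algorithm}\label{sec:alg}
This section treats point sets of diameter $\BigO(\delta)$. Section~\ref{sec:bottleneck} reduces the general problem to this case.

\begin{theorem}\label{thm:local}
Let $A\cup B$ consist of $N$ points in a cube of side $3\delta$, and let $1\le\ell\le\eps^{-1/2}$. A $(\delta,\eps)$-network on $A$ and $B$ can be built deterministically with size and time
\[\BigOT\big(N\ell^{d-1}+\eps^{-d}\ell^{2-d}\big).\]
\end{theorem}

Let $k\ge2$ be the least integer with $54dk\le\eps4^k$. Scale the input so that $\delta=4^k/3$. Then $\delta=\BigOT(1/\eps)$ and $18dk\le\eps\delta$. Set
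\[j_0=\max(1,\lceil\log_2\ell\rceil),\qquad t_j=4^j/6,\qquad R=\lfloor\delta+18dk\rfloor.\]
Note that $j_0\le k$ and $2t_k=\delta$. Let $Q$ be an axis-parallel cube of side $\BigO(\delta)$ that contains every point within distance $(1+\sqrt d)\delta$ of $A\cup B$. For $j_0\le j\le k$, let $X_j=2^j\ints^d\cap Q$. Since $2^k\le\delta$, we have $|X_j|=\BigO((\delta/2^j)^d)$. The construction has three stages.

\subparagraph*{First stage:} A \emph{gadget} is an acyclic graph with integer edge weights, a set $X$ of inputs with no incoming edges, and a set $Y$ of outputs with no outgoing edges. It \emph{realizes} a function $f$ on $X\times Y$ if, for all $x$ and $y$, the least weight of a path from $x$ to $y$ is $f(x,y)$. Write $[L]=\{0,\dots,L-1\}$. Lemma~\ref{lem:line} below provides a \emph{line gadget} of size $\BigO(L\log^4L)$, with non-negative weights, that realizes $(x-y)^2$ on $[L]\times[L]$.

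For each $j$, take copies $0,\dots,d$ of $X_j$. Between copies $i-1$ and $i$, place a line gadget on every grid line parallel to the $i$th axis. A path from copy $0$ to copy $d$ changes the coordinates one after another. Hence this \emph{grid gadget} realizes $\|x-y\|^2/4^j$ on $X_j\times X_j$. Its size is $\BigOT(|X_j|)$.

\subparagraph*{Second stage:} We build a graph $H_A$ with layers $j_0,\dots,k$, where layer $j$ is a copy of $X_j$.
\begin{itemize}
\item Join each $a\in A$ to every $x$ in layer $j_0$ with $\big|\,\|x-a\|-t_{j_0}\big|\le\sqrt d\,2^{j_0}$. The edge has weight $\lceil\|x-a\|\rceil$.
\item For $j<k$, join each $x$ in layer $j$ to input $x$ of the grid gadget on $X_j$, by an edge of weight $4^{j-1}$. Identify the outputs that belong to $X_{j+1}$ with layer $j+1$.
\end{itemize}
The distance from $x$ in layer $j$ to $x'$ in layer $j+1$ is therefore
\begin{equation}\label{eq:hop}
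c_j(x'-x),\qquad\text{where}\quad c_j(v)=\|v\|^2/4^j+4^{j-1}.
\end{equation}
As the layers are added, the following invariants hold for every $a\in A$ and every $x$ in layer~$j$. We prove them in Section~\ref{sec:inv}.
\begin{enumerate}
\item[(I1)] Every path from $a$ to $x$ has weight at least $\|x-a\|$.
\item[(I2)] Suppose that $x=a+t_ju+e$, where $\|u\|=1$ and $\|e\|\le\sqrt d\,2^j$. Then some path from $a$ to $x$ has weight at most $t_j+\ip ue+9dj$. Moreover, this path arrives at each layer $i\le j$ with weight at most $3d\,4^i$.
\end{enumerate}

\subparagraph*{Third stage:} Build $H_B$ from $B$ in the same way, reverse its edges, and identify its layer $k$ with layer $k$ of $H_A$. The budget is $R$, and the vertices of layer $k$ have the window $[0,R]$. For $j<k$, consider the vertices of layer $j$, together with the vertices of the grid gadget on $X_j$ that are not in layer $j+1$. Their window is $[0,12d\,4^j]$ in $H_A$ and $[R-12d\,4^j,R]$ in $H_B$. We apply Lemma~\ref{lem:unroll} and return the resulting network.

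\subparagraph*{Comparison with earlier constructions:} Auricchio~\etal~\cite{abgv} also route flow one coordinate at a time for the squared distance. They use a complete bipartite graph on each grid line. The observation that a detour of $\sqrt\eps$ costs only $\BigO(\eps)$ underlies Steiner spanners~\cite{ls}. Balancing the work per point against a transform on a shared grid is in the spirit of Arya and Chan~\cite{ac}. We add the line gadget, and the graded layers, which keep the windows short where the grids are large.

\subparagraph*{Correctness:} A path from $a$ to $b$ passes through some $x$ in layer $k$. By (I1) for $H_A$ and $H_B$, its weight is at least $\|a-x\|+\|x-b\|\ge\|a-b\|$. If the path is feasible, its weight is at most $R\le(1+\eps)\delta$. This proves~\eqref{eq:sound}.

Now let $\|a-b\|\le\delta=2t_k$. As $d\ge2$, there is a point $z$ at distance exactly $t_k$ from both $a$ and $b$. Write $z=a+t_ku=b+t_ku'$. The point $z$ is a convex combination of the corners of a cell of $2^k\ints^d$. So one of these corners, $x=z+e$, has $\ip{u+u'}{e}\le0$. It lies in $Q$, and $\|e\|\le\sqrt d\,2^k$. Applying (I2) in both halves gives a path from $a$ through $x$ to $b$ of weight at most
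\[2t_k+\ip{u+u'}{e}+18dk\le\delta+18dk.\]
The weight is an integer, so it is at most $R$. Label each vertex up to and including $x$ by the weight of the path before it. Label each later vertex by $R$ minus the weight of the path after it. Edge weights are non-negative, so the second part of (I2) places all labels in their windows. The path is feasible, which proves~\eqref{eq:complete}.

\subparagraph*{Efficiency:} The neighbors of an input point are the points of a grid of spacing $\Theta(\ell)$ in a spherical shell of radius $\BigO(\ell^2)$ and thickness $\BigO(\ell)$. By a volume bound, there are $\BigO(\ell^{d-1})$ of them. They can be listed within the same time by enumerating the first $d-1$ coordinates. Input points have windows with one element, so these edges contribute $\BigO(N\ell^{d-1})$ to the bound of Lemma~\ref{lem:unroll}.

Layer $j$ and its gadget have size $\BigOT((\delta/2^j)^d)$, and their windows have $\BigO(4^j)$ elements. Together they contribute
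\[\sum_{j=j_0}^k\BigOT\big(\delta^d\,2^{j(2-d)}\big)=\BigOT(\eps^{-d}\ell^{2-d}).\]
To complete the proof of Theorem~\ref{thm:local}, it remains to construct the line gadget and to prove the invariants. Negative weights are allowed in the next two lemmas.

\begin{lemma}\label{lem:affine}
Suppose that a gadget of size $T$ realizes $2xy$ on $[q]\times[q]$. Let $X$ and $Y$ be arithmetic progressions of at most $q$ integers, and let $f$ and $g$ be integer-valued functions. For either sign, a gadget of size $T+\BigO(q)$ realizes $f(x)+g(y)\pm2xy$ on $X\times Y$.
\end{lemma}
\begin{proof}
Write $x=x_0+pi$ and $y=y_0+p'j$ with $i,j\in[q]$. By listing $Y$ backwards if necessary, we may assume that $\pm pp'>0$. The target function is then $|pp'|\cdot2ij$ plus a function of $i$ plus a function of $j$. Multiply all weights by $|pp'|$. Add the two remaining terms on one new edge before each input and one new edge after each output.
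\end{proof}

\begin{lemma}\label{lem:product}
For $L\ge2$, a gadget that realizes $2xy$ on $[L]\times[L]$ can be built with size and time $\BigO(L\log^4L)$. Each of its paths has $\BigO(\log^2L)$ edges.
\end{lemma}
\begin{proof}
For $L\le64$, take a complete bipartite graph. Otherwise, let $q=\lceil\sqrt L\,\rceil$. Write each input as $x=qm+i$ and each output as $y=qm'+i'$, with $m,i,m',i'\in[q]$. We make four independent parts, one for each choice of the parities of $m$ and $m'$. The parts share only inputs and outputs.

Fix such a choice. Let $S$ consist of the numbers $q\mu$, where $|\mu|<q$ and $\mu$ has the parity of $m-m'$. This is an arithmetic progression with at most $q$ terms. Create \emph{left} vertices $(s,i)$ and \emph{right} vertices $(s,i')$ for $s\in S$ and $i,i'\in[q]$. Connect them by the following gadgets.
\begin{itemize}
\item For each $i$, a gadget from the inputs $x$ of this part with residue $i$ to the left vertices $(s,i)$. It realizes $(x-s)^2$.
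\item For each $s$, a gadget from the left vertices $(s,i)$ to the right vertices $(s,i')$. It realizes $-(i-i')^2$.
\item For each $i'$, a gadget from the right vertices $(s,i')$ to the outputs $y$ of this part with residue $i'$. It realizes $y^2+2sy$.
\end{itemize}
In each case, both variables range over arithmetic progressions with at most $q$ terms. So each gadget comes from Lemma~\ref{lem:affine} and the recursive construction for $q$.

A path from $x$ to $y$ must visit the left vertex $(s,i)$ and the right vertex $(s,i')$ for a single $s\in S$, where $i$ and $i'$ are the residues of $x$ and $y$. For this $s$, the least weight is
\begin{equation}\label{eq:key}
(x-s)^2-(i-i')^2+y^2+2sy\;=\;2xy+(x-y-s)^2-(i-i')^2 .
\end{equation}
With $s=q\mu$, we have $x-y-s=(i-i')+q(m-m'-\mu)$, and $m-m'-\mu$ is even. If it is non-zero, then $|x-y-s|\ge2q-(q-1)>|i-i'|$, so~\eqref{eq:key} exceeds $2xy$. The choice $\mu=m-m'$ is available and gives exactly $2xy$. Hence the gadget realizes $2xy$.

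The size and the construction time satisfy $T(L)\le12q\,T(q)+\BigO(q^2)$. For $L>64$, we have $12q^2\le12(9/8)^2L<16L$, and so $T(L)/L\le16\,T(q)/q+\BigO(1)$. The recursion has depth $\log_2\log_2L+\BigO(1)$, which gives $T(L)=\BigO(L\log^4L)$. The number of edges on a path satisfies $D(L)\le3D(q)+\BigO(1)$, so $D(L)=\BigO(\log^2L)$. The largest absolute weight satisfies $W(L)\le4q^2W(q)+\BigO(L^2)$, so all weights have $\BigO(\log L)$ bits.
\end{proof}

\begin{lemma}\label{lem:line}
Within the bounds of Lemma~\ref{lem:product}, one can build a gadget with non-negative weights that realizes $(x-y)^2$ on $[L]\times[L]$.
\end{lemma}
\begin{proof}
Lemmas~\ref{lem:affine} and~\ref{lem:product} give a gadget for $x^2+y^2-2xy$. Delete the vertices that no input reaches. Let $\pi(v)$ be the least weight of a path from any input to $v$, computed in topological order. Replace each weight $c(u,v)$ by $c(u,v)+\pi(u)-\pi(v)\ge0$. At every input $\pi=0$, and at every output $y$ we have $\pi(y)=\min_x(x-y)^2=0$. So the weights of all paths from inputs to outputs are unchanged.
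\end{proof}

\section{Proof of invariants}\label{sec:inv}
Both invariants rest on the following calculation.

\begin{lemma}\label{lem:quad}
For $s>0$, let $\phi_s(v)=\|v\|^2/(2s)+s/2$. Then $\phi_s(v)\ge\|v\|$. For every unit vector $u$ and every vector $e$,
\[\phi_s(su+e)=s+\ip ue+\|e\|^2/(2s).\]
\end{lemma}
\begin{proof}
We have $\phi_s(v)-\|v\|=(\|v\|-s)^2/(2s)$. The identity follows by expanding $\|su+e\|^2$.
\end{proof}

The function $c_j$ in~\eqref{eq:hop} is $\phi_s$ for $s=4^j/2=t_{j+1}-t_j$.

\subparagraph*{Proof of (I1):} The first edge of a path has weight at least its Euclidean length. By Lemma~\ref{lem:quad}, a subpath from $x$ in layer $j$ to $x'$ in layer $j+1$ has weight at least $\|x'-x\|$. The triangle inequality gives (I1).

\subparagraph*{Proof of (I2):} For $j\ge1$ and $\|e\|\le\sqrt d\,2^j$, we have
\[t_j+\ip ue+9dj\le4^j\big(\tfrac16+\tfrac{\sqrt d}2+\tfrac{9d}4\big)\le3d\,4^j.\]
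We build the path one layer at a time and prove the first bound of (I2) at each layer. The second bound then follows.

Let $j=j_0$. Since $\big|\,\|x-a\|-t_j\big|\le\|e\|$, the edge from $a$ to $x$ exists. By Lemma~\ref{lem:quad} with $s=t_j$, its weight is at most
\[1+t_j+\ip ue+\frac{d\,4^j}{2t_j}=t_j+\ip ue+3d+1\le t_j+\ip ue+9dj.\]

Assume (I2) for layer $j<k$. Let $x'=a+t_{j+1}u+e'$ lie in layer $j+1$, with $\|e'\|\le\sqrt d\,2^{j+1}$. Choose a point $x=a+t_ju+e$ of $2^j\ints^d$ with $\|e\|\le\sqrt d\,2^j$. It lies in $Q$, so it belongs to layer $j$. We have $x'-x=(t_{j+1}-t_j)u+(e'-e)$ and $\|e'-e\|^2\le9d\,4^j$. Lemma~\ref{lem:quad} gives
\[c_j(x'-x)\le t_{j+1}-t_j+\ip u{e'-e}+9d.\]
Append a shortest path from $x$ to $x'$ to the path given by (I2) for $x$. The two terms $\ip ue$ cancel, and the total weight is at most $t_{j+1}+\ip u{e'}+9d(j+1)$. This proves (I2), and with it Theorem~\ref{thm:local}.

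\section{Minimum bottleneck matching}\label{sec:bottleneck}
We now prove Theorems~\ref{thm:main} and~\ref{thm:grid}. In the plane, the term $\eps^{-d}\ell^{2-d}$ of Theorem~\ref{thm:local} does not decrease with $\ell$, so we first give a separate construction for this case. It approximates the circle by parabolic arcs and stores one coordinate in the accumulated weight.

\begin{lemma}\label{lem:plane}
Let $A\cup B$ consist of $N$ points in a square of side $3\delta$. A $(\delta,\eps)$-network can be built with size and time $\BigOT(N\eps^{-9/20}+\eps^{-9/5})$.
\end{lemma}
\begin{proof}
Scale so that $\delta=1$, and set
\[\eta=2^{-20}\eps,\qquad\theta=\eta^{1/4},\qquad t=\eta^{1/10},\qquad h=\eta^{11/20}.\]
Then $h\le\theta\le1/32$, $t\le1/4$ and $h^2=t\eta$. Take $\BigO(1/\theta)$ orthonormal frames such that every direction is within angle $\theta$ of the second axis of some frame. In a given frame, let $F(v)=v_2+v_1^2/2$. Since $\sqrt{1-v_1^2}\le1-v_1^2/2$, every $v$ with $\|v\|\le1$ has a frame in which
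\begin{equation}\label{eq:sector}
|v_1|\le\theta,\qquad0\le v_2\le1,\qquad F(v)\le1.
\end{equation}

In each frame, tile the plane by rectangles of width $\theta$ and height $1/4$, and keep those that meet the square. Call an ordered pair $(P,P')$ of rectangles \emph{relevant} if some vector from a point of $P$ to a point of $P'$ satisfies the first two conditions of~\eqref{eq:sector}. Each rectangle is in $\BigO(1)$ relevant pairs. Over all frames, there are $\BigO(\theta^{-2})$ relevant pairs, and each input point belongs to $\BigO(1/\theta)$ of them. We build a network on $A\cap P$ and $B\cap P'$ for each relevant pair, and return the union.

Fix a pair and place the origin in $P$. All second coordinates in $P\cup P'$ then have absolute value at most $2$. Let $X$ consist of the multiples of $h$ in an interval of length $\BigO(\theta)$ that covers all first coordinates in $P\cup P'$ with a margin of $h$. Scale a line gadget so that the distance from $x\in X$ to $y\in X$ is $(y-x)^2/(2(1-2t))$. Add the edges
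\begin{align*}
a\to x&\quad\text{of weight }\ (x-a_1)^2/(2t)+2-a_2,&&\text{if }|x-a_1|\le t\theta+h,\\
y\to b&\quad\text{of weight }\ (b_1-y)^2/(2t)+2+b_2,&&\text{if }|b_1-y|\le t\theta+h.
\end{align*}
Let $D=\BigO(\log^2(1/\eta))$ bound the number of edges on a path. Round each weight up to a multiple of $\eta/D$, and use $\eta/D$ as the unit of weight. Apply Lemma~\ref{lem:unroll} with the budget $R=\lfloor(5+3\eta)D/\eta\rfloor$ and the window $[0,R]$ at every gadget vertex. Then $a$ reaches $b$ exactly when some path between them has rounded weight at most $5+3\eta$.

Suppose that $a$ reaches $b$, and let $v=b-a$. By the Cauchy--Schwarz inequality, the three quadratic terms on a path sum to at least $v_1^2/2$. Hence $4+F(v)\le5+3\eta$. Since the pair is relevant, we also have $|v_1|\le3\theta$ and $v_2\ge-1/2$. If $v_2\le0$, then $\|v\|^2\le9\theta^2+1/4<1$. Otherwise,
\[\|v\|^2\le v_1^2+(1+3\eta-v_1^2/2)^2\le(1+3\eta)^2+v_1^4/4\le(1+3\eta)^2+21\eta\le(1+\eps)^2.\]
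This proves~\eqref{eq:sound}.

Now let $\|v\|\le1$, and choose a frame satisfying~\eqref{eq:sector}. The rectangles of $a$ and $b$ form a relevant pair. Choose $x=a_1+tv_1+e$ and $y=b_1-tv_1+e'$ in $X$ with $|e|,|e'|\le h$. The edges $a\to x$ and $y\to b$ exist. In the weight of the shortest path through them, the terms linear in $e$ and $e'$ cancel. Before rounding, this weight is
\[4+F(v)+\frac{e^2}{2t}+\frac{(e'-e)^2}{2(1-2t)}+\frac{e'^2}{2t}\le5+\eta+4t\eta\le5+2\eta.\]
Rounding adds at most $\eta$, which proves~\eqref{eq:complete}.

Each input point has $\BigO(t\theta/h)$ edges per relevant pair, and so $\BigO(t/h)=\BigO(\eta^{-9/20})$ edges in all. Each gadget has size $\BigOT(\theta/h)$ and windows with $\BigOT(1/\eta)$ elements. Over all pairs, the gadgets contribute $\BigOT(1/(\theta h\eta))=\BigOT(\eta^{-9/5})$.
\end{proof}

\begin{lemma}\label{lem:global}
Let $\gamma$ be as in Theorem~\ref{thm:main}. For any two sets of $n$ points and any $\delta>0$, a $(\delta,\eps)$-network can be built with size and expected time $\BigOT(n/\eps^\gamma)$.
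\end{lemma}
\begin{proof}
Impose a grid of side $\delta$. For each cell that contains a point of $A$, form a subproblem from the points of $A$ in that cell and the points of $B$ in the surrounding block of $3^d$ cells. Every pair at distance at most $\delta$ occurs in a subproblem. The subproblems have total size $\BigO(n)$ and can be found by sorting. We take the union of their networks, so it suffices to spend $\BigOT(N/\eps^\gamma)$ on a subproblem with $N$ points.

Let $\ell=\eps^{-d/(3d-2)}$. Then $\ell\le\eps^{-1/2}$ and $\ell^{d-1}=\eps^{-d(d-1)/(3d-2)}$. If $N\ge\ell^{d+1}$, we apply Theorem~\ref{thm:local}. The cost is $\BigOT(N\ell^{d-1})$, because
\[\eps^{-d}\ell^{2-d}=\ell^{2d}\le N\ell^{d-1}.\]
If $N<\ell^{d+1}$, we apply Lemma~\ref{lem:small}. The cost per point is $\BigO(N^{\frac{d-1}{d+1}+\alpha})=\BigO(\ell^{d-1+\alpha(d+1)})$. This is $\BigO(\eps^{-\gamma})$ for small enough $\alpha$.

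For $d=2$ and $\gamma=9/20$, we apply Lemma~\ref{lem:plane} if $N\ge\eps^{-27/20}$, and Lemma~\ref{lem:small} otherwise. In the first case $\eps^{-9/5}\le N\eps^{-9/20}$, and in the second $N^{1/3}\le\eps^{-9/20}$.
\end{proof}

\subparagraph*{Proof of Theorem~\ref{thm:main}:} We begin with a rough estimate of $\beta^*$, in the manner of~\cite{av}. Compute a $2$-spanner of $A\cup B$ with $\BigO(n)$ edges in $\BigO(n\log n)$ time~\cite{ck}, joining coincident points by edges of length zero. Insert its edges in order of length until every component has equally many points of $A$ and of $B$. Let $\lambda$ be the last length inserted. Matching within the components shows that $\beta^*\le2n\lambda$. The ends of each edge of an optimal matching are connected by spanner edges of length at most $2\beta^*$, so $\lambda\le2\beta^*$. If $\lambda=0$, we match within the components and stop.

Otherwise, let $\delta_i=(1+\eps/3)^i\lambda/4$, up to the first index with $\delta_i\ge2n\lambda$. To \emph{test} $i$, build a $(\delta_i,\eps/3)$-network by Lemma~\ref{lem:global} and apply Lemma~\ref{lem:flow}. The test succeeds if the matching is perfect. By~\eqref{eq:complete}, a failure implies $\delta_i<\beta^*$, so the last index succeeds. We also know that $\delta_0<\beta^*$. Binary search therefore finds an index $i$ with $\delta_i<\beta^*$ for which the test of $i+1$ succeeded. This does not require the outcomes to be monotone in $i$. By~\eqref{eq:sound}, the edges of the matching found by that test have length at most
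\[(1+\eps/3)\delta_{i+1}<(1+\eps/3)^2\beta^*\le(1+\eps)\beta^*.\]
There are $\BigO(\log(2n/\eps))$ tests, and each takes $\BigOT(n/\eps^\gamma)$ expected time.

\subparagraph*{Proof of Theorem~\ref{thm:grid}:} Build the grid gadget of Section~\ref{sec:alg} on $[U]^d$ with unit spacing. Join each $a\in A$ to the input at its position, and the output at the position of each $b\in B$ to $b$, by edges of weight zero. The resulting graph has size $\BigOT(n+U^d)$. Its weights are non-negative and polynomial in $U$, and the distance from $a$ to $b$ is exactly $\|a-b\|^2$.

For the sum of squares, compute an integral minimum-cost flow with unit supplies at $A$ and unit demands at $B$. Every perfect matching gives a flow of the same cost. Conversely, decomposing the flow as in Lemma~\ref{lem:flow} gives a perfect matching of no greater cost. This matching is therefore optimal.

For the bottleneck, apply Lemma~\ref{lem:unroll} with an integer budget $R\le dU^2$ and the window $[0,R]$ at every gadget vertex. This gives a network of size $\BigOT(n+U^{d+2})$ in which $a$ reaches $b$ if and only if $\|a-b\|^2\le R$. A binary search on $R$, using Lemma~\ref{lem:flow}, finds a bottleneck matching.

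\end{document}
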